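\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\va}[1]{\mathsf{#1}}
\newcommand{\m}{\mathbf}
\newcommand{\ld}{\backslash}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\ut}{\mathrm{e}}
\newcommand{\zr}{\mathrm{f}}
\newcommand{\eq}{\approx}
\newcommand{\ga}{\gamma}
\newcommand{\sle}{\sqsubseteq}
\newcommand{\pair}[1]{\langle#1\rangle}
\let\tsc\textsuperscript

\begin{document}

\title{Non-surjective epimorphisms of residuated lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that epimorphisms of residuated lattices need not be surjective and that the full Lambek calculus does not have the Beth definability property. The counterexample is a finite idempotent algebra, assembled from four copies of a chain with one noncommuting pair. We then prove that a variety of idempotent residuated lattices axiomatized by equations in join, product, and unit has the Beth property exactly when it is commutative. Further examples cover integral, distributive, and involutive residuated lattices. It follows that an extension of the full Lambek calculus by some of the rules of exchange, contraction, and weakening has the Beth property if and only if exchange is derivable in it.
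\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \emph{residuated lattice} $\m A=\pair{A,\mt,\jn,\cdot,\ld,/,\ut}$ consists of a lattice and a monoid on the same set, together with two divisions such that the conditions $ab\le c$, $b\le a\ld c$, and $a\le c/b$ are equivalent. Expanded with an arbitrary constant $\zr$, these algebras are the models of the full Lambek calculus $\va{FL}$, and the structural rules of exchange, contraction, and left weakening correspond to $xy\eq yx$, $x\le xx$, and $x\le\ut$ (see, e.g.,~\cite{GJKO07,MPT23}). A logic has the \emph{Beth property} if any variable that is uniquely determined by a set of assumptions is equivalent, under these assumptions, to a formula in the other variables. Algebraically, this is a finitary version of the requirement that epimorphisms be surjective~\cite{BH06}.

In the presence of exchange, the Beth property follows from Craig interpolation~\cite{KO10}, and so holds for the basic commutative logics. It also holds for all superintuitionistic logics~\cite{Kre60}, although some of their varieties have non-surjective epimorphisms~\cite{BMR17}. It fails for a range of relevant and many-valued logics~\cite{Urq99,BH06,Mon06}, but the algebras for these logics are distributive, and an epimorphism in a subvariety need not be an epimorphism of residuated lattices. Without exchange, Fussner and Galatos~\cite{FG25} have established the property for many semiconic idempotent logics. For $\va{FL}$ itself and its extensions by contraction or weakening, the question has, to our knowledge, remained open. The closest result is the theorem of Jipsen and Santschi~\cite{JS25} that amalgamation fails for residuated lattices and for idempotent residuated lattices. This does not decide the question: only eight varieties of Heyting algebras have the amalgamation property~\cite{Mak77}, while all of them have the Beth property.

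We answer the question negatively, using the approach to idempotent residuated lattices of Gil-F\'erez, Jipsen, and Metcalfe~\cite{GJM20}. They determine the product of an idempotent chain by its \emph{monoidal preorder}, in which noncommuting elements occur in pairs, and they obtain finite algebras by keeping only joins and products and then recomputing meets and residuals. We apply the second idea to a power of a chain given by the first. The recomputed operations are no longer coordinatewise, and this allows us to hide a uniquely determined element from a subalgebra.

In Section~\ref{sec:idempotent}, we construct a finite idempotent residuated lattice with a proper subalgebra whose inclusion is an epimorphism in the variety of \emph{all} residuated lattices (Theorem~\ref{thm:main}). In Section~\ref{sec:pairs}, we show that a single noncommuting pair forces this failure in any variety axiomatized by equations in $\{\jn,\cdot,\ut\}$ (Theorem~\ref{thm:pairs}). Hence an idempotent variety of this kind has the Beth property if and only if it is commutative (Theorem~\ref{thm:dichotomy}).

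In Section~\ref{sec:integral}, we give an eight element integral example (Theorem~\ref{thm:integral}), an involutive version of it (Corollary~\ref{cor:involutive}), and a ten element distributive idempotent example (Theorem~\ref{thm:distributive}). Finally, in Section~\ref{sec:beth}, we determine which basic substructural logics have the Beth property (Theorem~\ref{thm:logics} and Corollary~\ref{cor:basic}). In particular, Craig interpolation does not imply the Beth property for extensions of $\va{FL}$.

\section{Preliminaries}\label{sec:preliminaries}

In this section, we fix terminology and prove two lemmas that are used throughout. Let $\va{RL}$ be the variety of residuated lattices. A member of $\va{RL}$ is \emph{integral} if it satisfies $x\le\ut$, \emph{square-increasing} if it satisfies $x\le xx$, and \emph{idempotent} if it satisfies $xx\eq x$. Products always distribute over joins, so every idempotent member satisfies $xy\le(x\jn y)(x\jn y)=x\jn y$. The \emph{opposite} of a residuated lattice is obtained by reversing the product and interchanging the divisions.

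Let $\va V$ be a variety. A finite set of equations $\Sigma(\vec y,x)$ is an \emph{implicit definition} in $\va V$ if
\[
\Sigma(\vec y,x)\cup\Sigma(\vec y,x')\models_{\va V}x\eq x',
\]
and $\va V$ has the \emph{Beth property} if for each such $\Sigma$, there is a term $r(\vec y\,)$ with $\Sigma(\vec y,x)\models_{\va V}x\eq r(\vec y\,)$. A homomorphism $h\colon\m A\to\m B$ between members of $\va V$ is an \emph{epimorphism} in $\va V$ if any two homomorphisms from $\m B$ to a member of $\va V$ that agree on $h[A]$ are equal.

\begin{lemma}\label{lem:transfer}
Let $\Sigma(\vec y,x)$ be an implicit definition in a variety $\va W$ and let $\m A$ be a subalgebra of $\m B\in\va W$. Suppose that $\Sigma(\vec a,b)$ holds in $\m B$ for some $\vec a$ in $A$ and $b\in B\setminus A$. Then for any variety $\va V$ with $\m B\in\va V\subseteq\va W$:
\begin{enumerate}[font=\upshape,label={(\roman*)}]
\item $\va V$ does not have the Beth property.
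\item The inclusion of $\m A$ into the subalgebra of $\m B$ generated by $A\cup\{b\}$ is a non-surjective epimorphism in $\va V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly, $\Sigma$ is an implicit definition in $\va V$. If $\Sigma\models_{\va V}x\eq r(\vec y\,)$, then $b=r(\vec a)\in A$, a contradiction. For (ii), two homomorphisms that agree on $A$ send $b$ to solutions of $\Sigma$ with the same parameters. So they agree on $b$, and hence on the subalgebra generated by $A\cup\{b\}$.
\end{proof}

If $\m A$ and $\m B$ are residuated lattices, then the hypotheses remain true when $\zr$ is interpreted as any element of $A$. So our counterexamples apply also to \emph{pointed} residuated lattices.

For a submonoid $M$ of a finite residuated lattice $\m E$, let $M^\jn$ be the set of joins of subsets of $M$, including the empty join $\bot$. The first part of the next lemma is the construction used in the proof of~\cite[Thm.~5.1]{GJM20}. Condition (b) is the Frobenius law familiar from monadic algebras.

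\begin{lemma}\label{lem:rebuild}
Let $M_0\subseteq M$ be submonoids of a finite residuated lattice $\m E$. Then $M^\jn$, with the join, product, and unit of $\m E$, is the universe of a residuated lattice. Moreover, $M_0^\jn$ is a subuniverse of this algebra if there is a map $\ga\colon M\to M_0$ such that for all $y\in M$ and $s\in M_0$,
\begin{enumerate}[font=\upshape,label={(\alph*)}]
\item $\ga(y)$ is the least element of $M_0^\jn$ above $y$;
\item $\ga(sy)=s\ga(y)$ and $\ga(ys)=\ga(y)s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $M^\jn$ is finite and closed under products and arbitrary joins. So it is a lattice in which the product preserves arbitrary joins in each argument, and is therefore residuated.

The set $M_0^\jn$ contains $\ut$ and is closed under joins and products. Consider $r,r'\in M_0^\jn$ and let $q$ be one of $r\mt r'$, $r\ld r'$, $r'/r$, computed in $M^\jn$. It suffices to show that $y\in M$ and $y\le q$ imply $\ga(y)\le q$, since $q$ is then the join of these elements $\ga(y)$. For $q=r\mt r'$, this follows from (a). If $y\le r\ld r'$, then $sy\le r'$ for every $s\in M_0$ below $r$, so $s\ga(y)=\ga(sy)\le r'$, by (a) and (b). Taking the join over $s$ gives $r\ga(y)\le r'$. The last case is symmetrical.
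\end{proof}

A variety of commutative (pointed) residuated lattices has \emph{Craig interpolation} if whenever $s\le t$ is valid, $s\le r$ and $r\le t$ are valid for some term $r$ whose variables occur in both $s$ and $t$. The following known results are needed only for the positive halves of our characterizations.

\begin{proposition}[{\cite{GJKO07,Kam02,KO10,MPT23}}]\label{prop:known}\
\begin{enumerate}[font=\upshape,label={(\alph*)}]
\item A variety of commutative (pointed) residuated lattices with Craig interpolation has the Beth property and surjective epimorphisms.
\item Craig interpolation holds for the variety of commutative residuated lattices and for its subvarieties of square-increasing, integral, idempotent, and integral idempotent members. It also holds for the pointed varieties corresponding to $\va{FL_e}$, $\va{FL_{ec}}$, $\va{FL_{ew}}$, and $\va{FL_{ecw}}$.
\end{enumerate}
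\end{proposition}

Table~\ref{tab:beth} compares these results with those proved below.

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
Residuated lattices & Commutative & In general\\
\hline
all & yes\tsc{Prop.~\ref{prop:known}} & no\tsc{Thm.~\ref{thm:main}}\\
square-increasing & yes\tsc{Prop.~\ref{prop:known}} & no\tsc{Thm.~\ref{thm:main}}\\
idempotent & yes\tsc{Prop.~\ref{prop:known}} & no\tsc{Thm.~\ref{thm:main}}\\
integral & yes\tsc{Prop.~\ref{prop:known}} & no\tsc{Thm.~\ref{thm:integral}}\\
\hline
\end{tabular}\\[.1in]
\caption{The Beth property and surjectivity of epimorphisms.}
\label{tab:beth}
\end{table}

\section{Idempotent residuated lattices}\label{sec:idempotent}

We begin with an implicit definition that is valid in all residuated lattices. For variables $x,a,d,g,t$, define the terms
\[
\mu(x)=\ut\mt(x\jn g)\qquad\text{and}\qquad\nu(x)=t\mt\big((\mu(x)\,a)\ld d\big),
\]
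and let $\Sigma_1$ consist of
\[
x\eq d\jn\mu(x)\nu(x),\qquad \ut\le a\jn x,\qquad xt\le x.
\]
As in Isbell's zigzags for semigroups~\cite{Isb66}, uniqueness is proved by mixing two solutions in one product. Here one solution is inserted between two factors of the other.

\begin{lemma}\label{lem:sigma1}
$\Sigma_1$ is an implicit definition of $x$ in $\va{RL}$.
\end{lemma}

\begin{proof}
Let $x$ and $x'$ be solutions with the same parameters, and write $u=\mu(x)$ and $v=\nu(x)$. Then $u\le\ut$, $v\le t$, and $uav\le d$. Hence
\[
uv\le u(a\jn x')v=uav\jn ux'v\le d\jn x't\le x'.
\]
So $x=d\jn uv\le x'$ and, by symmetry, $x=x'$.
\end{proof}

It remains to find a solution that lies outside the subalgebra generated by its parameters. Recall from~\cite{GJM20} that the monoidal preorder of an idempotent residuated lattice is defined by $y\sle z:\Longleftrightarrow yz=y$, and that in a chain, $yz=z$ whenever $y\not\sle z$. Let $\m L$ be the chain $\bot<n<m<\ut<p$ with the monoidal preorder
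\[
\bot\sqsubset n,p\sqsubset m\sqsubset\ut,\qquad\text{where } n\sle p\text{ and }p\sle n.
\]
Its product is given by the following table.
\[
\begin{array}{c|ccccc}
\cdot&\bot&n&m&\ut&p\\\hline
\bot&\bot&\bot&\bot&\bot&\bot\\
n&\bot&n&n&n&n\\
m&\bot&n&m&m&p\\
\ut&\bot&n&m&\ut&p\\
p&\bot&p&p&p&p
\end{array}
\]
That $\m L$ is an idempotent residuated chain is an instance of~\cite[Thm.~4.3]{GJM20}. It can also be seen directly. Under any bracketing, a product equals the leftmost of its $\sle$-least factors, the rows and columns of the table are monotone, and $\bot$ is an annihilator.

We work in $\m L^4$, writing $y_i$ for the $i$th entry of $y$, and consider the elements
\begin{align*}
a&=\pair{n,n,p,p}, & d&=\pair{n,n,n,n}, & g&=\pair{m,p,m,m}, & t&=\pair{p,p,p,p},\\
b&=\pair{p,p,n,n}, & u&=\pair{\ut,\ut,n,m}, & v&=\pair{p,p,p,\bot}.
\end{align*}
Note that $gu=ug=\pair{m,p,n,m}$. We let
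\begin{align*}
F&=\{n,p\}^3\times\{\bot,n,p\}, & M&=F\cup\{\ut,g,u,gu\},\\
F_0&=\{t\}\cup\{\pair{n,j,k,k}: j,k\in\{n,p\}\}, & M_0&=F_0\cup\{\ut,g\}.
\end{align*}
For any $y\in F$ and $z\in M$, the table yields:
\begin{enumerate}[label={(P\arabic*)}]
\item $yz=y$ if $z_4\neq\bot$; otherwise, $yz$ is $y$ with its last entry replaced by $\bot$.
\item $gy$ is $y$ with its second entry replaced by $p$.
\item $uy$ is $y$ with its third entry replaced by $n$.
\end{enumerate}
Hence $M_0\subseteq M$ are submonoids of $\m L^4$. Let $\m B_1$ be the residuated lattice with universe $M^\jn$ provided by Lemma~\ref{lem:rebuild}, and let $A_1=M_0^\jn$. The algebra $\m B_1$ is idempotent, since its product is that of $\m L^4$.

\begin{lemma}\label{lem:subalgebra}
$A_1$ is a subuniverse of $\m B_1$ that contains $a,d,g,t$, but not $b$.
\end{lemma}

\begin{proof}
Define $\ga(\ut)=\ga(u)=\ut$, $\ga(g)=\ga(gu)=g$, and for $y\in F$,
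\[
\ga(y)=\begin{cases}
t&\text{if }y_1=p,\\
\pair{n,y_2,y_3\jn y_4,y_3\jn y_4}&\text{if }y_1=n.
\end{cases}
\]
Then $\ga$ maps $M$ to $M_0$, fixes $M_0$ pointwise, and satisfies $y\le\ga(y)$. We check the conditions of Lemma~\ref{lem:rebuild}.

For (a), suppose that $y\in M\setminus M_0$ and $y\le r\in A_1$. Observe that $r_3=r_4$ and that, since $\m L$ is a chain, $r_1$ is the first entry of some member of $M_0$ below $r$. There are three cases:
\begin{itemize}
\item $y=u$. The only members of $M_0$ with first entry at least $\ut$ are $\ut$ and $t$, so $\ga(y)=\ut\le r$.
\item $y\in F$ and $y_1=p$. The only member of $M_0$ with first entry $p$ is $t$, so $\ga(y)=t\le r$.
\item $y=gu$, or $y\in F$ and $y_1=n$. Then $\ga(y)$ is obtained from $y$ by replacing its last two entries by their join, so $\ga(y)\le r$.
\end{itemize}

For (b), we may assume that $s\neq\ut$ and $y\notin M_0$, leaving four cases:
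\begin{itemize}
\item $s=g$ and $y\in\{u,gu\}$. Then $sy=ys=gu$ and $s\ga(y)=\ga(y)s=g=\ga(gu)$.
\item $s=g$ and $y\in F$. By (P1), $ys=y$ and $\ga(y)s=\ga(y)$. By (P2) and the definition of $\ga$, also $\ga(gy)=g\ga(y)$.
\item $s\in F_0$ and $y\in F$. By (P1), $ys=y$ and $\ga(y)s=\ga(y)$. Also, $sy$ is $s$, possibly with its last entry replaced by $\bot$. Since $s_3=s_4$, and $s_1=p$ only if $s=t$, we obtain $\ga(sy)=s=s\ga(y)$.
\item $s\in F_0$ and $y\in\{u,gu\}$. By (P1), $sy=s=s\ga(y)$. Let $r=\ga(y)s\in F_0$. Then $ys=ur$, which by (P3) is $r$ with its third entry replaced by $n$. As in the previous case, $\ga(ys)=r$.
\end{itemize}
So $A_1$ is a subuniverse. Clearly $a,d,g,t\in M_0$. Finally, $b\in F$ and $\ga(b)=t\neq b$, so $b\notin A_1$, by (a).
\end{proof}

\begin{lemma}\label{lem:solution}
The element $b$ is a solution of $\Sigma_1$ in $\m B_1$ for the parameters $a,d,g,t$.
\end{lemma}

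\begin{proof}
Since $b\jn g=\pair{p,p,m,m}$, the meet $\mu(b)$ is the join of the members of $M$ below $\pair{\ut,\ut,m,m}$. These are $u$, $d$, and $\pair{n,n,n,\bot}$, so $\mu(b)=u$.

Next, $ua=\pair{n,n,n,p}$. By (P1), a member $y$ of $M$ satisfies $uay\le d$ if and only if $y_4=\bot$, and $v$ is the greatest such member. So $\nu(b)=t\mt v=v$. It follows that
\[
d\jn\mu(b)\nu(b)=d\jn\pair{p,p,n,\bot}=b.
\]
Also, $\ut\le t=a\jn b$ and, by (P1), $bt=b$.
\end{proof}

Let us point out that the meet of $\ut$ and $b\jn g$ in $\m L^4$ is $\pair{\ut,\ut,m,m}$, whose product with $a$ is $a$. It is only because this element is missing from $\m B_1$ that $\mu(b)$ distinguishes the last two coordinates, which no member of $A_1$ can do.

Lemmas~\ref{lem:transfer}, \ref{lem:sigma1}, \ref{lem:subalgebra}, and~\ref{lem:solution} now yield our main result.

\begin{theorem}\label{thm:main}
There is a finite idempotent residuated lattice with a proper subalgebra whose inclusion is an epimorphism in $\va{RL}$. Every variety of residuated lattices containing $\m B_1$ lacks the Beth property and has a non-surjective epimorphism between finite algebras. In particular, this holds for the varieties of all, of square-increasing, and of idempotent residuated lattices.
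\end{theorem}

\section{Noncommuting pairs}\label{sec:pairs}

We show next that the failure in Theorem~\ref{thm:main} can be traced to the single noncommuting pair of $\m L$. Let us call two distinct elements $y,z$ of a residuated lattice a \emph{left pair} if $yz=y$ and $zy=z$, and a \emph{right pair} if $yz=z$ and $zy=y$. In an idempotent chain, these are the two kinds of noncommuting pairs identified in~\cite[Lem.~4.1]{GJM20}. The elements of such a pair are idempotent; for a left pair, $yy=yzy=yz=y$.

By a \emph{semiring} we mean here a $\{\jn,\cdot,\ut\}$-subreduct of a residuated lattice. We write $\m S^0$ for a semiring $\m S$ extended with a new least element that annihilates the product. A variety is \emph{structural} if it is axiomatized relative to $\va{RL}$ by equations in $\{\jn,\cdot,\ut\}$; these equations correspond to structural rules for $\va{FL}$ (see~\cite{GJ13}). The varieties of multiplicatively idempotent semirings were classified in~\cite{GPZ05,Pas05}, but we give direct proofs of the few facts that we need.

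\begin{lemma}\label{lem:zero}
Let $\m S$ be a finite subsemiring of a residuated lattice $\m D$. Suppose that $p\in S$ is not the least element of $\m S$ and that $ps=p$ for all $s\in S$. Then $\m S^0$ satisfies every $\{\jn,\cdot,\ut\}$-equation valid in $\m D$.
\end{lemma}

\begin{proof}
Let $K=\{k\in D: sks'\le r\text{ for all }r,s,s'\in S\}$. This set contains the meet of the finitely many elements $s\ld(r/s')$. It is a downset that is closed under joins and under multiplication by members of $S$ on either side. Its members lie below all members of $S$, including $\ut$, so it is also closed under products. Moreover, $K\cap S=\emptyset$, since $s\in K\cap S$ would give $p=ps\le r$ for all $r\in S$. Hence $S\cup K$ is a subsemiring of $\m D$, and collapsing $K$ to a point is a homomorphism onto $\m S^0$.
\end{proof}

\begin{lemma}\label{lem:left}
If a residuated lattice $\m D$ has a left pair, then $\m L$ satisfies every $\{\jn,\cdot,\ut\}$-equation valid in $\m D$.
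\end{lemma}

\begin{proof}
Let $y,z$ be a left pair, let $p=y\jn z$, and let $n$ be one of $y,z$ that differs from $p$. Distributing products over joins gives $nn=np=n$ and $pn=pp=p$. So $S=\{\ut,n,p,\ut\jn n,\ut\jn p\}$ is a subsemiring, and Lemma~\ref{lem:zero} applies to it.

Now $S$ acts on the chain $n<p$ by left multiplication. The element $n$ acts as the constant $n$, the elements $\ut$ and $\ut\jn n$ as the identity, and $p$ and $\ut\jn p$ as the constant $p$. Under composition and pointwise join, these three maps form a copy of the subsemiring $\{n,\ut,p\}$ of $\m L$. Hence $\m S^0$ maps homomorphically onto the subsemiring $C=\{\bot,n,\ut,p\}$ of $\m L$, which is the reduct of the algebra $\m C_4$ of~\cite{GJM20}.

Finally, $(C\times\{\bot\})\cup\{\pair{\ut,\ut},\pair{p,\ut}\}$ is a subsemiring of $C\times C$. The map that sends $\pair{\ut,\bot}$ to $m$ and every other pair to its first entry is a homomorphism from this subsemiring onto the reduct of $\m L$.
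\end{proof}

\begin{theorem}\label{thm:pairs}
If some member of a structural variety $\va V$ has a left or right pair, then $\va V$ lacks the Beth property and has a non-surjective epimorphism between finite algebras.
\end{theorem}

\begin{proof}
Passing to opposite algebras if necessary, we may assume that the pair is a left pair. By Lemma~\ref{lem:left}, the defining equations of $\va V$ hold in $\m L$, and hence in the subsemiring $M^\jn$ of $\m L^4$. So $\m B_1\in\va V$, and Theorem~\ref{thm:main} applies.
\end{proof}

For idempotent varieties, this condition is the only obstruction.

\begin{theorem}\label{thm:dichotomy}
The following are equivalent for any structural variety $\va V$ of idempotent residuated lattices:
\begin{enumerate}[font=\upshape,label={(\arabic*)}]
\item $\va V$ has the Beth property.
\item Epimorphisms in $\va V$ are surjective.
\item $\va V$ is commutative.
\end{enumerate}
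\end{theorem}

\begin{proof}
Suppose that $yz\neq zy$ in a member of $\va V$. By idempotence,
\[
(zy)(yzy)=zy,\quad (yzy)(zy)=yzy,\quad (yz)(yzy)=yzy,\quad (yzy)(yz)=yz.
\]
So $zy,yzy$ is a left pair or $yz,yzy$ is a right pair, and both (1) and (2) fail, by Theorem~\ref{thm:pairs}.

Now let $\va V$ be commutative and, without loss of generality, nontrivial. We show that it is one of the varieties of Proposition~\ref{prop:known}, distinguishing two cases:
\begin{itemize}
\item $\va V$ is integral. The semiring reduct of any integral idempotent residuated lattice is a distributive lattice with greatest element $\ut$, where the product is the meet. All nontrivial such lattices satisfy the same equations, so $\va V$ contains every integral idempotent residuated lattice.

\item Some member of $\va V$ has an element $p>\ut$. By Lemma~\ref{lem:zero}, the defining equations of $\va V$ hold in $\{\ut,p\}^0=\{\bot,\ut,p\}$. We may take them to have the form $s\le s_1\jn\dots\jn s_k$ for monoid terms $s,s_1,\dots,s_k$. Let $I$ be the set of indices $i$ such that every variable of $s_i$ occurs in $s$, and assign $\bot$ to all variables not occurring in $s$. Assigning $\ut$ to the variables of $s$ shows that $I\neq\emptyset$. Assigning $p$ to one of them and $\ut$ to the others shows that each occurs in some $s_i$ with $i\in I$. Hence every commutative idempotent residuated lattice satisfies $s\eq\prod_{i\in I}s_i\le\bigvee_{i\in I}s_i$, and so belongs to $\va V$.\qedhere
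\end{itemize}
\end{proof}

\section{Integral and distributive residuated lattices}\label{sec:integral}

Integral residuated lattices have no left or right pairs, since $yz=y$ and $zy=z$ give $y\le z\le y$. However, the calculation of Lemma~\ref{lem:sigma1} can also be carried out with two noncommuting idempotents whose join is $\ut$. Let $\Sigma_2$ consist of
\[
x\le\ut,\qquad x\le xx,\qquad \ut\le a\jn x,\qquad xax\le d,\qquad d\le x.
\]

\begin{lemma}\label{lem:sigma2}
$\Sigma_2$ is an implicit definition of $x$ in $\va{RL}$.
\end{lemma}

\begin{proof}
If $x$ and $x'$ are solutions, then $x\le x(a\jn x')x=xax\jn xx'x\le d\jn x'=x'$. By symmetry, $x=x'$.
\end{proof}

Consider the set of words $P=\{1,2,12,21,121\}$. If the last letter of $\alpha\in P$ is the first letter of $\beta\in P$, let $\alpha\circ\beta$ be their concatenation with this letter written once, provided that the result belongs to $P$. For $X,Y\subseteq P$, let $XY$ be the set of all defined products $\alpha\circ\beta$ with $\alpha\in X$ and $\beta\in Y$. This operation preserves unions, and it is associative because $P$ is closed under nonempty factors.

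The sets $X$ with $PX\cup XP\subseteq X$ are closed under unions, intersections, and products, and have $P$ as a unit. They therefore form an integral distributive residuated lattice $\m B_2$. Its eight elements are
\[
\emptyset,\quad\{121\},\quad\{12,121\},\quad\{21,121\},\quad\{12,21,121\},\quad a,\quad w,\quad P,
\]
where $a$ is the set of words in $P$ containing $1$, and $w$ is the set of those containing $2$.

\begin{theorem}\label{thm:integral}
Every variety of residuated lattices containing $\m B_2$ lacks the Beth property and has a non-surjective epimorphism between finite algebras. In particular, this holds for the varieties of integral and of integral distributive residuated lattices.
\end{theorem}

\begin{proof}
Splitting a word at an occurrence of a letter shows that $aa=a$ and $ww=w$. Also $a\jn w=P$, and $waw=\emptyset$, since no word in $P$ has a $1$ between two occurrences of $2$. So $w$ solves $\Sigma_2$ for the parameters $a$ and $d=\emptyset$.

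The chain $A_2=\{\emptyset,a,P\}$ is closed under products. Every nonempty element of $\m B_2$ contains $121=1\circ121=121\circ1$, so $a\ld\emptyset=\emptyset/a=\emptyset$. Each remaining residual of members of $A_2$ is either $P$ or a division by the unit. Hence $A_2$ is a subuniverse omitting $w$, and Lemmas~\ref{lem:transfer} and~\ref{lem:sigma2} apply.
\end{proof}

A pointed residuated lattice is \emph{cyclic involutive} if it satisfies $x\ld\zr\eq\zr/x$ and $(x\ld\zr)\ld\zr\eq x$. We obtain such an example by a standard doubling construction (cf.~\cite{GR04}).

\begin{corollary}\label{cor:involutive}
Every variety of pointed residuated lattices containing all integral distributive cyclic involutive members lacks the Beth property and has a non-surjective epimorphism between finite algebras.
\end{corollary}

\begin{proof}
Place an order-dual copy $\{y':y\in B_2\}$ below $\m B_2$, and set $y''=y$ and $\zr=\ut'$. Extend the product by defining, for $y,z\in B_2$,
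\[
yz'=(z/y)',\qquad z'y=(y\ld z)',\qquad y'z'=\zr.
\]
The element $\ut$ is still a unit and, by integrality, $\zr$ is an annihilator. A product of three factors with at least two of them primed is therefore $\zr$ under both bracketings. With exactly one primed factor, associativity reduces to the laws $z/(xy)=(z/y)/x$, $(xy)\ld z=y\ld(x\ld z)$, and $x\ld(z/y)=(x\ld z)/y$.

For all elements $y,z$ of the extension, the definitions give $yz\le\zr\iff y\le z'$, and this condition is symmetric in $y$ and $z$. Hence the residuals exist and are given by $y\ld z=(z'y)'$ and $z/y=(yz')'$. The resulting algebra is integral, distributive, and cyclic involutive. The set $A_2\cup\{y':y\in A_2\}$ is a chain closed under products and $'$, so it is a subuniverse omitting $w$. Since $w$ still solves $\Sigma_2$, Lemma~\ref{lem:transfer} applies.
\end{proof}

Our last example is both distributive and idempotent. In an idempotent chain, an element fails to commute with at most one other element~\cite[Lem.~4.1]{GJM20}. The following version of this uniqueness property does not need a total order. Let $\Sigma_3$ consist of
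\[
x\le\ut,\qquad xax\eq x,\qquad axa\eq a.
\]

\begin{lemma}\label{lem:sigma3}
$\Sigma_3$ is an implicit definition of $x$ in the variety of square-increasing residuated lattices.
\end{lemma}

\begin{proof}
Let $y$ and $z$ be solutions. Since $y,z\le\ut$, we have $zy\le zyzy\le yz$. Hence
\[
yaz\le ya(zy)az\le(yay)(zaz)=yz,
\]
and, symmetrically, $zay\le zy$. It follows that
\[
y=y(aza)y\le(yaz)(zay)\le yzzy\le z.
\]
By symmetry, $y=z$.
\end{proof}

Let $\m E$ be the product of $\m L$ and its opposite, and let $\m B_3$ be obtained by Lemma~\ref{lem:rebuild} from the submonoid $\{n,\ut,p\}^2$ of $\m E$. Its lattice is the square of a three element chain with a new least element $\bot$. So $\m B_3$ is a ten element distributive idempotent residuated lattice.

\begin{theorem}\label{thm:distributive}
Every variety of square-increasing residuated lattices containing $\m B_3$ lacks the Beth property and has a non-surjective epimorphism between finite algebras. In particular, this holds for the variety of distributive idempotent residuated lattices.
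\end{theorem}

\begin{proof}
Let $a=\pair{p,p}$, the greatest element of $\m B_3$. For any $y\neq\bot$, the first entry of $ay$ and the second entry of $ya$ are $p$, so $a\ld\ut=\ut/a=a\ld\bot=\bot/a=\bot$. Each remaining residual of members of $\{\bot,\ut,a\}$ is either $a$ or a division by the unit. Hence this chain is a subuniverse. It omits $\pair{n,n}$, which solves $\Sigma_3$, since $npn=n$ and $pnp=p$ in both $\m L$ and its opposite. So Lemmas~\ref{lem:transfer} and~\ref{lem:sigma3} apply.
\end{proof}

\section{The Beth property}\label{sec:beth}

We turn finally to the logical consequences. An axiomatic extension $\va L$ of $\va{FL}$ has the Beth property if for any finite set of formulas $\Gamma(\vec y,x)$,
\[
\Gamma(\vec y,x)\cup\Gamma(\vec y,x')\vdash_{\va L}x\leftrightarrow x'
\]
implies that $\Gamma(\vec y,x)\vdash_{\va L}x\leftrightarrow\varphi(\vec y\,)$ for some formula $\varphi$, where $x\leftrightarrow y$ abbreviates $(x\ld y)\mt(y\ld x)$. Since $\va L$ is algebraized by a variety of pointed residuated lattices~\cite{GJKO07}, this is equivalent to the Beth property for that variety. The projective and infinitary versions considered in~\cite{BH06,KO10} are stronger, so they fail whenever this one does.

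For any set $R$ of the following rules, let $\va{FL}_R$ be the corresponding logic:
\[
(\mathsf e)\ xy\eq yx,\qquad(\mathsf c)\ x\le xx,\qquad(\mathsf m)\ xx\le x,\qquad(\mathsf i)\ x\le\ut,\qquad(\mathsf o)\ \zr\le x.
\]
As usual, $(\mathsf w)$ denotes the combination of $(\mathsf i)$ and $(\mathsf o)$. Exchange is derivable from $(\mathsf c)$ and $(\mathsf i)$ together, since the product is then the meet.

\begin{theorem}\label{thm:logics}
The following logics do not have the Beth property:
\begin{enumerate}[font=\upshape,label={(\alph*)}]
\item $\va{FL}_R$ and its distributive extension, whenever exchange is not derivable in $\va{FL}_R$.
\item The extension of $\va{FL}$ by any knotted axiom $x^k\le x^l$ with $k\ge1$ and $l\ge0$.
\item The cyclic involutive extensions of $\va{FL}$ and $\va{FL_w}$, with or without distributivity.
\end{enumerate}
\end{theorem}

\begin{proof}
Interpret $\zr$ in $\m B_1$, $\m B_2$, and $\m B_3$ as the least element, which in each case belongs to the subalgebra considered above. For (a), note that $(\mathsf e)\notin R$. If $(\mathsf c)\notin R$, then $\m B_2$ satisfies all the rules in $R$, and Theorem~\ref{thm:integral} applies. If $(\mathsf c)\in R$, then $(\mathsf i)\notin R$, so $\m B_3$ satisfies all the rules in $R$, and Theorem~\ref{thm:distributive} applies. For (b), use $\m B_1$ if $l\ge1$ and $\m B_2$ if $l=0$. Part (c) follows from the algebra constructed in the proof of Corollary~\ref{cor:involutive}, in which $\zr$ is the least element.
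\end{proof}

Some of the distributive cases in (a) may also be accessible by the methods of~\cite{Urq99,BH06}, which depend on distributivity. Combining the theorem with Proposition~\ref{prop:known} yields the following characterization.

\begin{corollary}\label{cor:basic}
For any $R\subseteq\{\mathsf e,\mathsf c,\mathsf w\}$, the logic $\va{FL}_R$ has the Beth property if and only if exchange is derivable in it.
\end{corollary}

Since $\va{FL}$ and $\va{FL_w}$ have Craig interpolation (see~\cite[Ch.~5]{GJKO07}), the theorem also shows that commutativity cannot be dropped from Proposition~\ref{prop:known}(a). We do not know whether the equivalence of Theorem~\ref{thm:dichotomy} extends to structural varieties that are not idempotent.

\end{document}
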